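\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Otwo}{\mathcal{O}_2}
\newcommand{\Ominus}{\mathcal{O}_{2_-}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fT}{\mathfrak{T}}
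\newcommand{\cE}{\mathcal{E}}

\title{A direct proof of Cuntz splice invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that Cuntz splicing does not change a graph $C^*$-algebra up to stable isomorphism, by identifying the original algebra with a full corner of the spliced one.
\end{abstract}

\maketitle

\section{Introduction}

The stable isomorphism class of a simple Cuntz-Krieger algebra depends only on the flow equivalence class of the underlying shift (\cite{CK80}). By Franks' theorem (\cite{Fra84}), that class is determined by the $K_0$-group together with the sign of a determinant. To decide whether the algebra remembers the sign, Cuntz considered in \cite{Cun86} an operation which reverses it, now called the \emph{Cuntz splice}, and outlined a reduction of the problem to the comparison of two algebras $\Otwo$ and $\Ominus$. R{\o}rdam proved in \cite{Ror95} that $\Otwo\cong\Ominus$ and carried out the reduction.

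Bentmann established invariance under the splice for purely infinite graph $C^*$-algebras with finitely many ideals (\cite{Ben18}). Eilers, Restorff, Ruiz and S{\o}rensen proved it for all countable graphs in \cite{ERRS17}, and used it in their classification of unital graph $C^*$-algebras (\cite{ERRS21}). Their proof passes through the graph $E_{v,--}$ obtained by splicing $E$ twice. It compares the single splice $E_{v,-}$ with $E_{v,--}$ by means of an isomorphism of relative graph $C^*$-algebras, stable weak cancellation and Kirchberg's Embedding Theorem. It compares $E_{v,--}$ with $E$ by desingularizing and then performing a long sequence of graph moves. The refinements in \cite{CRR17,ERRS21} and the algebraic version in \cite{Rui24} also go through the double splice.

In this paper $E$ is compared with $E_{v,-}$ directly. Two return paths at $v$ and the six new edges generate a subalgebra of $C^*(E_{v,-})$, and we show that its corner at $v$ is generated by just two isometries. Substituting these for the two return paths gives an isomorphism from $C^*(E)$ onto the corner of $C^*(E_{v,-})$ determined by the old vertices. The double splice, the moves, desingularization, cancellation and the Embedding Theorem are not needed, and singular vertices require no separate treatment. The conclusion is also more precise than stable isomorphism.

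Like the earlier proofs, this one rests on R{\o}rdam's isomorphism, which we do not reprove. It is applied to one fixed graph with three vertices, and no other classification theorem is used. The idea of transferring that isomorphism to an extension by the compact operators with Voiculescu's theorem is due to Cuntz (\cite{Cun86}, \cite[Theorem~7.2]{Ror95}). Proposition~\ref{prop:generators} is a form of the computation of the strong extension group of $\Otwo$ by Pimsner and Popa (\cite{PP78}) and Paschke and Salinas (\cite{PS79}); we include a proof. Our substitution is modelled on the correspondence between unitaries and endomorphisms (\cite{Cun80,CHS12}), and we check injectivity with Szyma\'nski's theorem, as is done in \cite{ERRS17}. The new part is the choice of subalgebra and the substitution in Section~\ref{sec:corner}.

\section{Preliminaries}

We use the conventions of \cite{ERRS17}. Ideals are closed and two-sided, and $\K$ denotes the compact operators on $\ell^2$.

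\begin{definition}
A \emph{graph} $E$ consists of countable sets $E^0$ of vertices and $E^1$ of edges, with source and range maps $s,r\colon E^1\to E^0$. A vertex is \emph{regular} if it emits at least one edge and only finitely many.

A \emph{path} is a vertex (an empty path) or a string $\alpha=g_1\cdots g_n$ of edges with $r(g_i)=s(g_{i+1})$ for $i<n$. Such a string is a \emph{cycle} if $r(g_n)=s(g_1)$. A cycle is \emph{vertex-simple} if the vertices $s(g_i)$ are distinct, and it is \emph{without exit} if each of them emits only one edge. It is a \emph{return path} at $v$ if $s(g_1)=v$ and $s(g_i)\neq v$ for $i>1$.
\end{definition}

\subsection{Graph \texorpdfstring{$C^*$}{C*}-algebras}

\begin{definition}
A \emph{Cuntz-Krieger $E$-family} consists of mutually orthogonal projections $p_w$, $w\in E^0$, and partial isometries $s_e$, $e\in E^1$, with mutually orthogonal ranges, such that
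\begin{enumerate}
\item[(CK1)] $s_e^*s_e=p_{r(e)}$ and $s_es_e^*\leq p_{s(e)}$ for every edge $e$;
\item[(CK2)] $p_w=\sum_{s(e)=w}s_es_e^*$ for every regular vertex $w$.
\end{enumerate}
The $C^*$-algebra generated by a universal such family is denoted $C^*(E)$.
\end{definition}

For a path $\alpha=g_1\cdots g_n$ we write $s_\alpha=s_{g_1}\cdots s_{g_n}$, and $s_w=p_w$ for a vertex $w$. Even without (CK2), we have $s_\alpha^*s_\beta=0$ unless one of $\alpha,\beta$ is an initial segment of the other, and the elements $s_\alpha s_\beta^*$ span a dense subspace of the $C^*$-algebra generated by the family. In $C^*(E)$ every $p_w$ is nonzero.

\begin{definition}[Cuntz splice]
Let $v$ be a vertex of $E$, regular or not, with at least two return paths. The graph $E_{v,-}$ is obtained from $E$ by adding two vertices $u_1,u_2$ and six edges
\[
e_1\colon v\to u_1,\qquad e_2\colon u_1\to v,\qquad f_i\colon u_1\to u_i,\qquad h_i\colon u_2\to u_i\qquad(i=1,2).
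\]
\end{definition}

\subsection{Quoted results}

The Cuntz algebra $\Otwo$ is universal for two isometries whose range projections add up to $1$. It is simple, $K_0(\Otwo)=K_1(\Otwo)=0$, and each of its nonzero projections is Murray-von~Neumann equivalent to $1$ (\cite{Cun77,Cun81a}). In particular, every nonzero corner of $\Otwo$ is isomorphic to $\Otwo$. We also need four theorems.

\begin{theorem}[R{\o}rdam, {\cite{Ror95}}]\label{thm:rordam}
A simple Cuntz-Krieger algebra with trivial $K_0$-group is isomorphic to $\Otwo$.
\end{theorem}

\begin{theorem}[Voiculescu, {\cite{Voi76}}]\label{thm:voiculescu}
Let $H_0$ and $H_1$ be separable Hilbert spaces, and let $\cE\subseteq\B(H_0)$ be a separable $C^*$-algebra containing $1$ and $\K(H_0)$. If $\sigma$ is a unital representation of $\cE$ on $H_1$ which vanishes on $\K(H_0)$, then there is a unitary $W\colon H_0\to H_0\oplus H_1$ such that $WxW^*-(x\oplus\sigma(x))$ is compact for all $x\in\cE$.
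\end{theorem}

\begin{theorem}[Szyma\'nski, {\cite[Theorem~1.2]{Szy02}}]\label{thm:szymanski}
A $*$-homomorphism $\varphi$ on $C^*(E)$ is injective if and only if $\varphi(p_w)\neq0$ for every vertex $w$, and the spectrum of $\varphi(s_\alpha)$ contains the unit circle for every vertex-simple cycle $\alpha$ without exit.
\end{theorem}

\begin{theorem}[Brown, {\cite{Bro77}}]\label{thm:brown}
Let $P$ be a projection in the multiplier algebra of a separable $C^*$-algebra $\fB$. If $P\fB P$ generates $\fB$ as an ideal, then $P\fB P\otimes\K\cong\fB\otimes\K$.
\end{theorem}

Theorem~\ref{thm:rordam} is used only in the following example.

\begin{example}\label{ex:G}
Let $G$ be the Cuntz splice of the graph with one vertex and two loops. The graph and its adjacency matrix are
\[
G\ =\quad
\xymatrix{
\bullet_{v} \ar@(ul,ur)[]^{a_1} \ar@(dr,dl)[]^{a_2} \ar@/^/[r]^{e_1} &
\bullet_{u_1} \ar@(ul,ur)[]^{f_1} \ar@/^/[l]^{e_2} \ar@/^/[r]^{f_2} &
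\bullet_{u_2} \ar@(ul,ur)[]^{h_2} \ar@/^/[l]^{h_1}
}
\qquad\qquad
\mathsf{A}_G=\begin{pmatrix}2&1&0\\1&1&1\\0&1&1\end{pmatrix}.
\]
Since $G$ is strongly connected and is not a single cycle, $C^*(G)$ is a simple Cuntz-Krieger algebra (\cite{CK80}). Its $K_0$-group is the cokernel of $I-\mathsf{A}_G^t$ (\cite{Cun81b}), which is trivial because $\det(I-\mathsf{A}_G)=1$. Hence $C^*(G)\cong\Otwo$, and so $p_vC^*(G)p_v\cong\Otwo$.
\end{example}

\begin{remark}
The matrix defining $\Ominus$ gives the same determinant, so $C^*(G)$ is stably isomorphic to $\Ominus$ by \cite{Fra84} and \cite{CK80}. Thus the example depends on \cite{Ror95} only through the isomorphism $\Otwo\cong\Ominus$, and not on the splicing theorem proved there.
\end{remark}

\section{Isometries generating an extension of \texorpdfstring{$\Otwo$}{O2}}

In this section we give a criterion for a $C^*$-algebra to be generated by two isometries with a prescribed defect projection. No graphs are involved.

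We recall a standard fact. Let $q$ be a nonzero projection in a $C^*$-algebra $\fD$ with $q\fD q=\C q$. Then $H=\fD q$ is a Hilbert space with inner product given by $\langle x,y\rangle q=y^*x$, and left multiplication defines a representation $\pi$ of $\fD$ on $H$. It maps the ideal generated by $q$ isomorphically onto $\K(H)$, and $\pi(q)$ has rank one.

\begin{proposition}\label{prop:generators}
Let $\fD$ be a separable unital $C^*$-algebra, let $q\in\fD$ be a projection with $q\fD q=\C q$, and let $\fJ$ be the ideal generated by $q$. Suppose that $\fD/\fJ\cong\Otwo$ and that $[1]=-[q]$ in $K_0(\fD)$. Then $\fD$ is generated by two isometries $t_1,t_2$ with $t_1t_1^*+t_2t_2^*=1-q$.
\end{proposition}

\begin{proof}
If $q=0$ there is nothing to prove, so let $q\neq0$ and take $\pi$ and $H$ as above. The ideal $\fJ$ has no unit. Otherwise it would be a direct summand $M_n(\C)$ of $\fD$, and the projection onto this summand would send $[1]+[q]=0$ to $n+1\in\Z$. It follows that $\pi$ is faithful: since $\ker\pi\cap\fJ=0$ and $\fD/\fJ$ is simple, a nonzero kernel would give $\fD=\fJ\oplus\ker\pi$ and make $\fJ$ unital. We may therefore assume that $\fJ=\K(H)\subseteq\fD\subseteq\B(H)$.

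We first lift the relations. Let $x_1,x_2\in\fD$ lift the standard generators of $\Otwo$. The row $X=(x_1\ x_2)\colon H\oplus H\to H$ is unitary modulo the compacts. So the partial isometry $V$ in its polar decomposition is a compact perturbation of $X$, and $k=\dim\ker V$ and $l=\dim\ker V^*$ are finite. The entries of $V$ lie in $\fD$, and hence in $K_0(\fD)$ we have
\[
2[1]-k[q]=[V^*V]=[VV^*]=[1]-l[q].
\]
As $[1]=-[q]$, this says $(l-k-1)[q]=0$. Since $K_1(\Otwo)=0$, the map from $K_0(\fJ)=\Z[q]$ to $K_0(\fD)$ is injective, so $l=k+1$. Add to $V$ a partial isometry which maps $\ker V$ isometrically into $\ker V^*$. The result is an isometry $(y_1\ y_2)$ with one-dimensional cokernel. Thus $y_1,y_2\in\fD$ are isometries which generate $\fD$ modulo $\K(H)$, and $1-y_1y_1^*-y_2y_2^*$ is the projection onto a line $\C\xi$.

Next we perturb these isometries so that they also generate $\K(H)$. Let $H_0$ be the closure of $C^*(y_1,y_2)\xi$, let $H_1=H_0^\perp$, and write $y_i=b_i\oplus c_i$ accordingly. The algebra $\cE=C^*(b_1,b_2)$ contains the rank one projection onto its cyclic vector $\xi$, so it contains $\K(H_0)$. The space $H_0$ is infinite-dimensional, because $b_1$ is a nonunitary isometry. Hence $\cE/\K(H_0)$ is a copy of $\Otwo$ whose standard generators are the classes of $b_1$ and $b_2$. Since $c_1c_1^*+c_2c_2^*=1_{H_1}$, there is a unital representation $\sigma$ of $\cE$ on $H_1$ (possibly the zero space) which vanishes on $\K(H_0)$ and has $\sigma(b_i)=c_i$.

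Let $W\colon H_0\to H$ be the unitary given by Theorem~\ref{thm:voiculescu}, and put $t_i=Wb_iW^*$. Then $t_i-y_i$ is compact, and $C^*(t_1,t_2)=W\cE W^*$ contains $\K(H)$. Therefore $C^*(t_1,t_2)=\fD$. Finally, $1-t_1t_1^*-t_2t_2^*$ is a projection of rank one, and conjugating by a unitary in $1+\K(H)\subseteq\fD$ makes it equal to $q$.
\end{proof}

\section{A full corner of the spliced algebra}\label{sec:corner}

Throughout this section, $E$ is a graph and $\mu_1,\mu_2$ are distinct return paths at a vertex $v$ of $E$.

\begin{notation}
Let $\fB=C^*(E_{v,-})$, with generators $p_w$ and $s_e$. The generators of $C^*(E)$ will be written $p_w^E$ and $s_e^E$. Let $P=1-p_{u_1}-p_{u_2}$, a projection in the multiplier algebra of $\fB$. Put $m_i=s_{\mu_i}$ and
\[
\fT=C^*(m_1,m_2,s_{e_1},s_{e_2},s_{f_1},s_{f_2},s_{h_1},s_{h_2})\subseteq\fB,
\qquad
\fD=p_v\fT p_v.
\]
The unit of $\fT$ is $p_v+p_{u_1}+p_{u_2}$, so $\fD=P\fT P$. None of the paths $\mu_1,\mu_2,e_1$ is an initial segment of another. Hence $m_1,m_2,s_{e_1}$ have mutually orthogonal ranges, and
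\begin{equation}\label{eq:q}
q=p_v-m_1m_1^*-m_2m_2^*-s_{e_1}s_{e_1}^*
\end{equation}
is a projection in $\fD$.
\end{notation}

The proof has two steps. In Lemma~\ref{lem:local} we apply Proposition~\ref{prop:generators} to find two isometries $t_1,t_2$ which generate $\fD$. In Theorem~\ref{thm:corner} we multiply the edges of $E$ leaving $v$ by a single partial isometry, chosen so that $\mu_i$ is sent to $t_i$. The resulting Cuntz-Krieger $E$-family generates $P\fB P$.

\begin{lemma}\label{lem:local}
The algebra $\fD$ is generated by two elements $t_1,t_2$ such that $t_i^*t_i=p_v$ and $t_1t_1^*+t_2t_2^*=p_v-q$.
\end{lemma}

\begin{proof}
We check the hypotheses of Proposition~\ref{prop:generators}. Let $G$ be the graph of Example~\ref{ex:G}. Assign $m_i$ to the loop $a_i$, and assign to every vertex and every other edge of $G$ the generator of $\fB$ with the same name. This family generates $\fT$. It satisfies all the Cuntz-Krieger relations for $G$ except possibly (CK2) at $v$, where the defect is $q$. Writing $T_\alpha$ for the element associated with a path $\alpha$ in $G$, we see that $\fT$ is the closed span of the elements $T_\alpha T_\beta^*$. Since $qT_\alpha=0$ whenever $\alpha$ is nonempty, $q\fD q=q\fT q=\C q$.

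Let $\fI$ and $\fJ$ be the ideals generated by $q$ in $\fT$ and in $\fD$, respectively. As $q\leq p_v$, we have $\fJ=p_v\fI p_v$. Now $\fT/\fI$ is generated by a Cuntz-Krieger $G$-family, so $\fD/\fJ$ is a quotient of $p_vC^*(G)p_v\cong\Otwo$. The ideal $\fJ$ is zero or isomorphic to an algebra of compact operators, so it does not contain the infinite projection $p_v$. Hence $\fD/\fJ\cong\Otwo$.

For the last hypothesis put $x=s_{e_1}s_{f_2}$. By (CK2) at $u_2$,
\[
xx^*=xs_{h_1}s_{h_1}^*x^*+xs_{h_2}s_{h_2}^*x^*.
\]
The partial isometries $xs_{h_1}s_{e_1}^*$ and $xs_{h_2}x^*$ lie in $\fD$, and they show that the two summands are equivalent to $s_{e_1}s_{e_1}^*$ and $xx^*$, respectively. So $[s_{e_1}s_{e_1}^*]=0$ in $K_0(\fD)$. Then \eqref{eq:q} gives $[q]=[p_v]-2[p_v]=-[p_v]$, as required.
\end{proof}

\begin{theorem}\label{thm:corner}
There is a $*$-isomorphism $\varphi\colon C^*(E)\to PC^*(E_{v,-})P$ such that $\varphi(p_w^E)=p_w$ for all $w\in E^0$ and $\varphi(s_e^E)=s_e$ for all $e\in E^1$ with $s(e)\neq v$.
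\end{theorem}

\begin{proof}
Take $t_1,t_2$ from Lemma~\ref{lem:local} and put
\[
z=t_1m_1^*+t_2m_2^*+q\in\fD.
\]
We have $t_i^*t_j=m_i^*m_j=\delta_{ij}p_v$ and $qt_i=qm_i=0$. Therefore
\begin{equation}\label{eq:z}
z^*z=p_v-s_{e_1}s_{e_1}^*,\qquad zz^*=p_v,\qquad zm_i=t_i.
\end{equation}
For $e\in E^1$ define
\[
S_e=\begin{cases}zs_e&\text{if }s(e)=v,\\ s_e&\text{if }s(e)\neq v.\end{cases}
\]
If $e\in E^1$ leaves $v$, then $s_es_e^*\leq z^*z$. So the corresponding $S_e$ are partial isometries with $S_e^*S_e=p_{r(e)}$ and with mutually orthogonal range projections under $p_v$. If $v$ is regular, then these projections $s_es_e^*$ add up to $z^*z$ by (CK2) in $E_{v,-}$, and so the $S_eS_e^*$ add up to $zz^*=p_v$. Every other vertex of $E$ emits the same edges in $E$ as in $E_{v,-}$. Thus the $p_w$, $w\in E^0$, and the $S_e$ form a Cuntz-Krieger $E$-family in $P\fB P$. Let $\varphi\colon C^*(E)\to P\fB P$ be the induced $*$-homomorphism.

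We show that $\varphi$ is injective. It is nonzero on each vertex projection. A vertex-simple cycle $\alpha$ without exit in $E$ cannot pass through $v$, for then $v$ would have only one return path. So $\varphi(s_\alpha^E)=s_\alpha$, and $\alpha$ is without exit in $E_{v,-}$ as well. By Theorem~\ref{thm:szymanski} applied to the identity map of $\fB$, the spectrum of $s_\alpha$ contains the unit circle. The same theorem now shows that $\varphi$ is injective.

We show that $\varphi$ is surjective. Only the first edge of $\mu_i$ has source $v$, so \eqref{eq:z} gives
\[
\varphi(s_{\mu_i}^E)=zm_i=t_i.
\]
Hence the image of $\varphi$ contains $\fD$. In particular it contains $z$, and so it contains $s_e=z^*S_e$ for every $e\in E^1$ leaving $v$. It therefore contains the $C^*$-algebra $\fA\subseteq P\fB P$ generated by all the $p_w$ and $s_e$ with $w\in E^0$ and $e\in E^1$.

Now $\fA$ and $\fT$ generate $\fB$. So $P\fB P$ is the closed span of the products $Px_1\cdots x_nP$ whose factors come alternately from $\fA$ and $\fT$. A factor from $\fA$ satisfies $x_j=Px_jP$. Consequently each factor $x_j$ from $\fT$ may be replaced by $Px_jP\in\fD$ without changing the product. Every such product is thus a product of elements of $\fA$ and $\fD$, and lies in the image of $\varphi$.
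\end{proof}

The main theorem of \cite{ERRS17} follows.

\begin{theorem}
If a vertex $v$ of a graph $E$ has at least two distinct return paths, then
\[
C^*(E)\otimes\K\cong C^*(E_{v,-})\otimes\K.
\]
\end{theorem}

\begin{proof}
The ideal of $\fB$ generated by $P\fB P$ contains $p_w$ for every $w\in E^0$. It also contains $p_{u_1}=s_{e_1}^*p_vs_{e_1}$ and $p_{u_2}=s_{f_2}^*p_{u_1}s_{f_2}$, so it is all of $\fB$. Now combine Theorems~\ref{thm:corner} and~\ref{thm:brown}.
\end{proof}

\begin{thebibliography}{ERRS21}

\bibitem[Ben18]{Ben18}
R.~Bentmann, \emph{Cuntz splice invariance for purely infinite graph algebras}, Math. Scand. \textbf{122} (2018), 91--106.

\bibitem[Bro77]{Bro77}
L.~G. Brown, \emph{Stable isomorphism of hereditary subalgebras of $C^*$-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem[CRR17]{CRR17}
T.~M. Carlsen, G.~Restorff, and E.~Ruiz, \emph{Strong classification of purely infinite Cuntz-Krieger algebras}, Trans. Amer. Math. Soc. Ser. B \textbf{4} (2017), 1--30.

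\bibitem[CHS12]{CHS12}
R.~Conti, J.~H. Hong, and W.~Szyma\'nski, \emph{Endomorphisms of graph algebras}, J. Funct. Anal. \textbf{263} (2012), 2529--2554.

\bibitem[Cun77]{Cun77}
J.~Cuntz, \emph{Simple $C^*$-algebras generated by isometries}, Comm. Math. Phys. \textbf{57} (1977), 173--185.

\bibitem[Cun80]{Cun80}
J.~Cuntz, \emph{Automorphisms of certain simple $C^*$-algebras}, Quantum fields---algebras, processes, Springer, Vienna, 1980, pp.~187--196.

\bibitem[Cun81a]{Cun81a}
J.~Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. (2) \textbf{113} (1981), 181--197.

\bibitem[Cun81b]{Cun81b}
J.~Cuntz, \emph{A class of $C^*$-algebras and topological Markov chains II: reducible chains and the Ext-functor for $C^*$-algebras}, Invent. Math. \textbf{63} (1981), 25--40.

\bibitem[Cun86]{Cun86}
J.~Cuntz, \emph{The classification problem for the $C^*$-algebras $\mathcal{O}_A$}, Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser., vol.~123, Longman, Harlow, 1986, pp.~145--151.

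\bibitem[CK80]{CK80}
J.~Cuntz and W.~Krieger, \emph{A class of $C^*$-algebras and topological Markov chains}, Invent. Math. \textbf{56} (1980), 251--268.

\bibitem[ERRS17]{ERRS17}
S.~Eilers, G.~Restorff, E.~Ruiz, and A.~P.~W. S{\o}rensen, \emph{Invariance of the Cuntz splice}, Math. Ann. \textbf{369} (2017), 1061--1080; arXiv:1602.03709.

\bibitem[ERRS21]{ERRS21}
S.~Eilers, G.~Restorff, E.~Ruiz, and A.~P.~W. S{\o}rensen, \emph{The complete classification of unital graph $C^*$-algebras: geometric and strong}, Duke Math. J. \textbf{170} (2021), 2421--2517.

\bibitem[Fra84]{Fra84}
J.~Franks, \emph{Flow equivalence of subshifts of finite type}, Ergodic Theory Dynam. Systems \textbf{4} (1984), 53--66.

\bibitem[PS79]{PS79}
W.~L. Paschke and N.~Salinas, \emph{Matrix algebras over $\mathcal{O}_n$}, Michigan Math. J. \textbf{26} (1979), 3--12.

\bibitem[PP78]{PP78}
M.~Pimsner and S.~Popa, \emph{The Ext-groups of some $C^*$-algebras considered by J.~Cuntz}, Rev. Roumaine Math. Pures Appl. \textbf{23} (1978), 1069--1076.

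\bibitem[R{\o}r95]{Ror95}
M.~R{\o}rdam, \emph{Classification of Cuntz-Krieger algebras}, $K$-Theory \textbf{9} (1995), 31--58.

\bibitem[Rui24]{Rui24}
E.~Ruiz, \emph{The Algebraic Kirchberg-Phillips Question for Leavitt path algebras}, arXiv:2407.19067, 2024.

\bibitem[Szy02]{Szy02}
W.~Szyma\'nski, \emph{General Cuntz-Krieger uniqueness theorem}, Internat. J. Math. \textbf{13} (2002), 549--555.

\bibitem[Voi76]{Voi76}
D.~Voiculescu, \emph{A non-commutative Weyl-von Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

\end{thebibliography}

\end{document}
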